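\documentclass[reqno,11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[right=2.54cm,left=2.54cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\mul}{\mathsf{k}}
\newcommand{\ini}{\mathsf{h}}
\newcommand{\ev}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

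\begin{center}
{\LARGE Quantum time changes take every proper\\[0.5ex]
$E_0$ semigroup to the CCR flow}\\[2ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
A time change of an $E_0$ semigroup is a one-parameter convolution
semigroup of quantum stop times; stopping at these times produces a
second $E_0$ semigroup. We prove that every proper $E_0$ semigroup on a
type~I factor, including those of type~III, has time changes,
arbitrarily close to the trivial one, which produce a semigroup cocycle
conjugate to the CCR flow of infinite index. This is a non-commutative
form of It\^o's excursion theorem. In the other direction, a type~I
semigroup yields only type~I semigroups, and the new index is infinite
unless the time change is deterministic. Together, these facts
characterise the CCR flow of infinite index.
\end{abstract}

{\footnotesize\textit{Key words:} quantum stop time; time change;
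$E_0$ semigroup; product system; CCR flow; excursion theory.}

{\footnotesize\textit{MSC 2020:} 46L55 (primary); 46L53, 60G40, 81S25
(secondary).}

\section{Introduction}

Stopping times entered non-commutative probability with Hudson's strong
Markov property for quantum Brownian motion \cite{Hud79}. Parthasarathy
and Sinha \cite{PaS87} factorised Boson Fock space at an arbitrary
finite stop time and defined a convolution product $S \star T$, which
amounts to running $T$ afresh once $S$ has occurred. Belton and Sinha
\cite{BeS14} then stopped the CCR flow $\sigma$ and proved that
$\sigma_{S \star T} = \sigma_S \circ \sigma_T$. They also stopped its
isometric cocycles \cite{BeS14,BeS16}, extending work of Applebaum
\cite{App88}. A guide to the further literature is given in
\cite{Bel13}.

It follows that a continuous family of stop times with
\[
S_s \star S_t = S_{s + t} \qquad \text{for all } s, t > 0
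\]
turns the CCR flow into another $E_0$ semigroup, $t \mapsto
\sigma_{S_t}$. We call such a family a \emph{time change}. The classical
model is the family of first-passage times of Brownian motion, for which
the new noise is It\^o's Poisson process of excursions \cite{Ito72}.

Two questions arise. Which $E_0$ semigroups can be made from the CCR
flow in this way? And does anything similar exist for the semigroups
which do not come from Fock space? The latter are of type~II or
type~III; they were discovered by Powers \cite{Pow87,Pow99}, and there
are now many families of them \cite{Tsi04,IzS08,Lie09,Flo26}. A type~III
semigroup has no units, so it lacks the vacuum and the exponential
vectors on which the Fock-space theory of stopping is built.

Our main result, Theorem~\ref{thm:main}, is that \emph{every} proper
$E_0$ semigroup $\alpha$ on $B( H )$ has a time change $S$ such that
$t \mapsto \alpha_{S_t}$ is cocycle conjugate to the CCR flow of
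infinite index. Moreover, $S_t$ may be taken as close to $t$ as desired.
Thus, when read on a suitable random clock, any product system is a Fock
space of excursions. Any two proper $E_0$ semigroups have
cocycle-conjugate time changes, so the analogue of Kakutani equivalence
\cite{Kak43} has a single class, and every quantum Markov semigroup on a
type~I factor is implemented by a Fock-space cocycle after a time change
(Corollary~\ref{cor:qms}).

The passage cannot be reversed. Every time change of a type~I semigroup
is of type~I (Theorem~\ref{thm:rigid}), and its index is infinite unless
$S_t$ is a constant multiple of $t$ (Theorem~\ref{thm:index}). This
answers the first question up to cocycle conjugacy. It also shows that
the CCR flow of infinite index gives the only cocycle-conjugacy class of
proper $E_0$ semigroups which no time change can leave
(Corollary~\ref{cor:char}). We know of no earlier treatment of time
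changes in this sense.

\section{Quantum stop times and time changes}

\begin{notation}
Hilbert spaces are complex and separable, and inner products are linear
in the second argument. An \emph{endomorphism} is a normal unital
$*$-endomorphism $\gamma$ of $B( H )$. Its intertwiner space
\[
K := \{ x \in B( H ) : \gamma( X ) x = x X \text{ for all } X \in B( H ) \}
\]
is a Hilbert space, with $x^* y = \langle x, y \rangle I$. The map
$x \otimes \xi \mapsto x \xi$ identifies $K \otimes H$ with $H$, and then
$\gamma( X ) = I \otimes X$.

Throughout, $\alpha = ( \alpha_t )_{t \ge 0}$ is an \emph{$E_0$
semigroup}: a semigroup of endomorphisms such that $\alpha_0$ is the
identity and each map $t \mapsto \alpha_t( X )$ is strongly continuous.
Let $E_t$ be the intertwiner space of $\alpha_t$ and let
$N_t := \alpha_t( B( H ) )' \cong B( E_t )$. Multiplication identifies
$E_s \otimes E_t$ with $E_{s + t}$, and $E$ is the \emph{product system}
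of $\alpha$. The semigroup is \emph{proper} if it does not consist of
automorphisms; then $E_t$ is infinite dimensional for all $t > 0$.

A \emph{unit} is a strongly continuous semigroup $U$ with $U_t \in E_t$
for all $t$. Let $E^I_t$ be the closed span of all products
$U^1_{s_1} \cdots U^m_{s_m}$ of units with $s_1 + \cdots + s_m = t$. Then
$\alpha$ is of \emph{type~I} if $E^I_t = E_t$ for all $t > 0$, of
\emph{type~III} if it has no units, and of \emph{type~II} otherwise.
\end{notation}

\begin{notation}
Let $\fock_t$ be the Boson Fock space over $L^2( [ 0, t ); \mul )$, where
$\mul$ is a Hilbert space. Thus
$\fock_{s + t} = \fock_s \otimes \fock_t$, and tensoring with the vacuum
embeds each $\fock_t$ in $\fock_\infty$. The $m$-particle subspace is
identified with
$L^2( \{ 0 < s_1 < \cdots < s_m < t \}; \mul^{\otimes m} )$, so that the
exponential vector $\ev( g )$ has components
$g( s_1 ) \otimes \cdots \otimes g( s_m )$. For $f \in \mul$, let
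$\ev_t( f )$ and $W_t( f )$ be the exponential vector and the Weyl
operator of $1_{[ 0, t )} f$. For self-adjoint $R \in B( \mul )$, let
$\Lambda_t( R )$ be its differential second quantisation on $\fock_t$.
See \cite{Par92} for these objects.
\end{notation}

\begin{remark}\label{rem:arveson}
We use the following results of Arveson \cite{Arv89,Arv03}.
\begin{itemize}
\item[(a)] The product system of a proper type~I semigroup is isomorphic
to $( \fock_t )_{t > 0}$ for some non-zero $\mul$. The \emph{index}
$\dim \mul$ is a complete invariant for cocycle conjugacy of such
semigroups, and each value is attained by a CCR flow.
\item[(b)] Every automorphism of $( \fock_t )_{t > 0}$ has the form
$e^{\I \theta t} W_t( f ) \Gamma_t( \Theta )$, where $\theta \in \R$,
$f \in \mul$ and $\Gamma_t( \Theta )$ is the second quantisation of a
unitary operator $\Theta$ on $\mul$.
\end{itemize}
\end{remark}

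\begin{definition}
A \emph{quantum stop time} for $\alpha$ is a spectral measure $S$ on
$\R_+$ such that $S( \{ 0 \} ) = 0$ and $S( [ 0, b ] ) \in N_b$ for all
$b > 0$. The same letter denotes the corresponding positive self-adjoint
operator. For a partition $\pi = \{ 0 = \pi_0 < \pi_1 < \cdots \}$ with
$\pi_j \to \infty$, let
\[
\alpha_{S, \pi}( X ) := \sum_{j \ge 1}
S\bigl( ( \pi_{j - 1}, \pi_j ] \bigr) \alpha_{\pi_j}( X ).
\]
We say that $\alpha$ \emph{can be stopped at $S$} if there is an
endomorphism $\alpha_S$ such that
$\alpha_{S, \pi}( X ) \to \alpha_S( X )$ strongly as $\pi$ is refined, for
all $X \in B( H )$. Its intertwiner space is denoted by $K_S$.
\end{definition}

\begin{remark}
For the CCR flow these are the finite stop times of \cite{PaS87}, and
the flow can be stopped at all of them
\cite[Theorem~5.2 and Proposition~5.3]{BeS14}.
\end{remark}

\begin{notation}
Let $S$ be a spectral measure which commutes with the range of an
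endomorphism $\gamma$, so that it acts on the first factor of
$K \otimes H$. For a bounded, strongly Borel function
$F : \R_+ \to B( H )$, let $\int S( \rd s ) \otimes F( s )$ be the
decomposable operator which acts as $I \otimes F( s )$ on the spectral
fibre over~$s$.

Let $\mathcal{A}$ be the set of $X \in B( H )$ for which
$t \mapsto \alpha_t( X )$ is norm continuous. It contains
$r^{-1} \int_0^r \alpha_s( Y ) \, \rd s$ for all $Y \in B( H )$ and
$r > 0$, so it is ultraweakly dense.
\end{notation}

\begin{lemma}\label{lem:markov}
Let $\gamma$ be an endomorphism and let $S$ be a spectral measure on
$\R_+$ with $S( \{ 0 \} ) \ne I$. The following are equivalent.
\begin{itemize}
\item[\textup{(i)}] $S$ is a stop time at which $\alpha$ can be stopped,
and $\alpha_S = \gamma$.
\item[\textup{(ii)}] $S$ commutes with the range of $\gamma$ and
\begin{equation}\label{eqn:markov}
S( [ 0, b ] ) \alpha_b( X ) =
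\int_{[ 0, b ]} S( \rd s ) \otimes \alpha_{b - s}( X )
\qquad \text{for all } b \ge 0 \text{ and } X \in B( H ).
\end{equation}
\item[\textup{(iii)}] $S$ commutes with the range of $\gamma$ and
$g( S ) \alpha_b( X ) =
\int g( s ) S( \rd s ) \otimes \alpha_{b - s}( X )$
whenever $b > 0$, $X \in \mathcal{A}$ and $g \in C( \R_+ )$ has support
in $[ 0, b )$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose (i) holds. If $b \in \pi$ then $S( [ 0, b ] )$ commutes with
$\alpha_{S, \pi}( X )$, so $S$ commutes with the range of $\gamma$. If
$0 \le c < c' \le b$ and $c$, $c' \in \pi$ then
\[
\bigl\| S\bigl( ( c, c' ] \bigr) \bigl( \alpha_b( X ) -
\alpha_{S, \pi}( \alpha_{b - c'}( X ) ) \bigr) \bigr\| \le
\sup\{ \| \alpha_r( X ) - X \| : 0 \le r \le c' - c \}.
\]
The bound persists with $\gamma$ in place of $\alpha_{S, \pi}$, and the
operator inside the norm is supported on both sides by
$S( ( c, c' ] )$. Summing over a fine partition of $( 0, b ]$ gives
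\eqref{eqn:markov} for $X \in \mathcal{A}$, and so (iii).

Suppose (iii) holds. Apply it with $b' > b$ in place of $b$ and with
$g = 1$ on $[ 0, b ]$, multiply by $S( [ 0, b ] )$ and let $b'$ decrease
to $b$. This gives \eqref{eqn:markov} for $X \in \mathcal{A}$, and both
sides are normal in $X$.

Suppose (ii) holds. Comparing \eqref{eqn:markov} for $X$ with its
adjoint for $X^*$ shows that $S( [ 0, b ] ) \in N_b$. As $N_0 = \C I$, it
follows that $S( \{ 0 \} ) = 0$. If $\pi( s )$ is the least point of
$\pi$ in $[ s, \infty )$ then
$\alpha_{S, \pi}( X ) = \int S( \rd s ) \otimes \alpha_{\pi( s ) - s}( X )$,
and this converges strongly to $I \otimes X$ as the mesh tends to zero.
\end{proof}

\begin{definition}
Suppose $\alpha$ can be stopped at $S$ and at $T$. Their
\emph{convolution} $S \star T$ is the spectral measure of
$S \otimes I + I \otimes T$ on $K_S \otimes H$. Equivalently,
\[
e^{\I \mu ( S \star T )} = e^{\I \mu S} \alpha_S( e^{\I \mu T} )
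\qquad \text{for all } \mu \in \R.
\]
For the CCR flow this is the convolution of \cite[Section~7]{PaS87}.
\end{definition}

\begin{proposition}[{\textit{Cf.}\ \cite[Theorem~5.4]{BeS14}}]
If $\alpha$ can be stopped at $S$ and at $T$ then it can be stopped at
$S \star T$, and $\alpha_{S \star T} = \alpha_S \circ \alpha_T$.
\end{proposition}
\begin{proof}
Write $H = K_S \otimes K_T \otimes H$. By two applications of
\eqref{eqn:markov}, the operator $\alpha_b( X )$ acts as
$\alpha_{b - s - t}( X )$ on the fibre over $( s, t )$ whenever
$s + t \le b$. Now apply Lemma~\ref{lem:markov}.
\end{proof}

\begin{definition}\label{def:tc}
A \emph{time change} for $\alpha$ is a family $S = ( S_t )_{t > 0}$ of
stop times at which $\alpha$ can be stopped, such that
\begin{itemize}
\item[(i)] $S_s \star S_t = S_{s + t}$ for all $s$, $t > 0$;
\item[(ii)] $S_t( [ 0, b ] ) \to I$ strongly as $t \to 0$, for all
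$b > 0$;
\item[(iii)] $\alpha_{S_t}( X ) \to X$ strongly as $t \to 0$, for all
$X \in B( H )$.
\end{itemize}
Setting $\alpha^S_t := \alpha_{S_t}$ then gives an $E_0$ semigroup
$\alpha^S$. The time change is \emph{deterministic} if $S_t = d t I$ for
some constant $d > 0$.
\end{definition}

\begin{remark}
Condition (iii) is redundant if $\alpha$ has a unit, and so for the CCR
flow; see Proposition~\ref{prp:units}.
\end{remark}

\section{Poisson cocycles}

\begin{definition}
Let $C : H \to \mul \otimes H$ be an isometry, let $\lambda > 0$ and let
$z \in \mul$. Define $C^{(m)} : H \to \mul^{\otimes m} \otimes H$ by
$C^{(0)} := I$ and $C^{(m + 1)} := ( I \otimes C ) C^{(m)}$. The
\emph{Poisson cocycle} with data $( C, \lambda, z )$ is the family of maps
$J_t : H \to \fock_t \otimes H$ such that the $m$-particle component of
$( W_t( z ) \otimes I ) J_t \xi$ is the constant function
\[
e^{-\lambda t / 2} \lambda^{m / 2} C^{(m)} \xi.
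\]
Its \emph{generator} is the map $G : \mul \to B( H )$ given by
\[
G( f ) := \lambda^{1 / 2} \bra{z + f} C -
\tfrac12 ( \lambda + \| z \|^2 ) - \langle f, z \rangle,
\]
where
$\bra{g} : \mul \otimes H \to H; \ h \otimes \xi \mapsto
\langle g, h \rangle \xi$.
\end{definition}

\begin{lemma}\label{lem:poisson}
Let $J$ be the Poisson cocycle with data $( C, \lambda, z )$.
\begin{itemize}
\item[\textup{(i)}] Each $J_t$ is an isometry, the map
$t \mapsto J_t \xi \in \fock_\infty \otimes H$ is continuous and
\begin{equation}\label{eqn:cocycle}
J_{s + t} = ( I \otimes J_t ) J_s \qquad \text{for all } s, t \ge 0.
\end{equation}
Furthermore,
$J_t^* ( \ev_t( f ) \otimes \eta ) = e^{t G( f )^*} \eta$, and $G$
determines $J$.
\item[\textup{(ii)}] Let $y \in \mul$ be a unit vector with
$\bra{y} C = 0$ and $\langle y, z \rangle = 0$, and let
$D \xi := 2^{-1 / 2} ( C \xi + y \otimes \xi )$. Then the data
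$( D, 2 \lambda, z + \lambda^{1 / 2} y )$ give the same generator and the
same cocycle.
\item[\textup{(iii)}] With $\lambda$ and $z$ fixed, $G( f ) \xi$ and
$J_t \xi$ depend continuously on $C$, for the strong operator topology,
uniformly for $t$ and $\xi$ in compact sets.
\end{itemize}
\end{lemma}
\begin{proof}
The $m$-particle component has squared norm
$e^{-\lambda t} ( \lambda t )^m \| \xi \|^2 / m!$. This gives the isometry
property and continuity. It also gives (iii), since each $C^{(m)}$
depends continuously on $C$. The identity \eqref{eqn:cocycle} holds
because $C^{(m + m')} = ( I \otimes C^{(m')} ) C^{(m)}$ and Weyl operators
factorise. As
\[
W_t( z ) \ev_t( f ) =
\exp\bigl( -\tfrac12 t \| z \|^2 - t \langle z, f \rangle \bigr)
\ev_t( z + f ),
\]
summing the exponential series gives the formula for $J_t^*$. With
\eqref{eqn:cocycle}, this determines $J_t^*$ on the total set of vectors
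$\ev( g ) \otimes \eta$ in which $g$ is a step function.

For (ii), note that $D$ is an isometry and
\[
( 2 \lambda )^{1 / 2} \bra{z + \lambda^{1 / 2} y + f} D =
\lambda^{1 / 2} \bra{z + f} C + \lambda +
\lambda^{1 / 2} \langle f, y \rangle.
\]
The last two terms cancel the change in the scalar part of $G( f )$.
\end{proof}

The next lemma shows that Poisson cocycles of high rate can be nearly
surjective.

\begin{lemma}\label{lem:onto}
Let $J^n$ be the Poisson cocycle with data $( C_n, \lambda_n, z_n )$ and
generator $G_n$, where $\lambda_n \to \infty$. Let $f \in \mul$ and
$\eta \in H$. Suppose that the sequences
\[
\| z_n \|^2 - \lambda_n, \qquad \langle f, z_n \rangle
\qquad \text{and} \qquad G_n( f ) \eta
\]
are bounded, and that the range of $C_n$ contains
$( z_n + f ) \otimes H$ for all large $n$. If
$\psi = \ev_t( f ) \otimes \eta$ then
$\| ( J^n_t )^* \psi \| \to \| \psi \|$.
\end{lemma}
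\begin{proof}
For large $n$, the operator
$x_n : \xi \mapsto \| z_n + f \|^{-1} C_n^* ( ( z_n + f ) \otimes \xi )$ is
an isometry and $G_n( f ) = a_n x_n^* - b_n$, where
\[
a_n := \lambda_n^{1 / 2} \| z_n + f \| \qquad \text{and} \qquad
b_n := \tfrac12 ( \lambda_n + \| z_n \|^2 ) + \langle f, z_n \rangle.
\]
The hypotheses imply that $a_n \to \infty$, that $a_n - b_n$ is bounded
and that
\[
a_n - \re b_n = \tfrac12 \| f \|^2 -
\tfrac12 \bigl( \lambda_n^{1 / 2} - \| z_n + f \| \bigr)^2
\to \tfrac12 \| f \|^2.
\]
In particular,
$\| x_n^* \eta - \eta \| =
a_n^{-1} \| ( G_n( f ) + b_n - a_n ) \eta \| = O( a_n^{-1} )$.

Let $M$ and $M'$ be independent Poisson variables with mean $t a_n$. Then
\[
\| ( J^n_t )^* \psi \|^2 =
e^{2 t ( a_n - \re b_n )} \| e^{t a_n ( x_n - I )} \eta \|^2 =
e^{2 t ( a_n - \re b_n )} \,
\mathbb{E} \langle x_n^M \eta, x_n^{M'} \eta \rangle.
\]
As $x_n$ is an isometry,
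\[
\bigl| \langle x_n^j \eta, x_n^k \eta \rangle - \| \eta \|^2 \bigr| \le
| j - k | \, \| x_n^* \eta - \eta \| \, \| \eta \|.
\]
Since $\mathbb{E} | M - M' | \le ( 2 t a_n )^{1 / 2}$, the expectation
above tends to $\| \eta \|^2$, and the result follows.
\end{proof}

\begin{remark}
Poisson cocycles are the vacuum parts of solutions to
Hudson--Parthasarathy equations with bounded coefficients \cite{Par92},
and Lemma~\ref{lem:poisson}(ii) is an instance of the familiar
non-uniqueness of the Lindblad form. The Poisson estimate in
Lemma~\ref{lem:onto} is the one used by Chernoff \cite{Che68}.
\end{remark}

\section{The excursion theorem}

In this section $\alpha$ is an arbitrary proper $E_0$ semigroup and
$\mul$ is infinite dimensional. The following elementary fact replaces
the vacuum.

\begin{lemma}\label{lem:w}
There are isometries $w_\ell \in E_\ell$, defined for all small
$\ell > 0$, such that $w_\ell \to I$ strongly as $\ell \to 0$.
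\end{lemma}
\begin{proof}
Let $p$ be the projection onto $\C \xi$, where $\xi$ is a unit vector.
The range of $\alpha_\ell( p )$ is $E_\ell \xi$, so
$\alpha_\ell( p ) \xi = x_\ell \xi$ for some $x_\ell \in E_\ell$. Then
$x_\ell \xi \to \xi$ and $\| x_\ell \| \to 1$. If
$w_\ell := x_\ell / \| x_\ell \|$ then
$w_\ell X \xi = \alpha_\ell( X ) w_\ell \xi \to X \xi$ for all
$X \in B( H )$.
\end{proof}

\begin{definition}
A \emph{code} on a closed subspace $\mul' \subseteq \mul$ consists of a
linear map $\phi : \mul' \to B( H )$ and a self-adjoint operator $R$ on
$\mul'$, with finite spectrum contained in $( 0, \infty )$, such that
\begin{itemize}
\item[(i)] $\phi( f )^* \phi( g ) = \langle f, g \rangle I$, and the ranges
of the operators $\phi( f )$ are total in $H$;
\item[(ii)] $\phi( f ) \in E_s$ whenever $R f = s f$.
\end{itemize}
Its \emph{reading map} is the isometry
$C : H \to \mul \otimes H; \ \phi( f ) \xi \mapsto f \otimes \xi$, which
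has range $\mul' \otimes H$.
\end{definition}

A code describes a stop time with finitely many values. We refine it by
first testing an interval of length $\ell$: if the test succeeds we
stop, and otherwise we run the old stop time.

\begin{lemma}\label{lem:refine}
Let $( \phi, R )$ be a code on $\mul'$ with reading map $C$. Let
$\mul' \subseteq \mul'' \subseteq \mul$, where $\mul'' \ominus \mul'$ is
infinite dimensional and contains the unit vector $y$. For each small
$\ell > 0$ there is a code $( \phi', R' )$ on $\mul''$ such that
\[
R' y = \ell y, \qquad R' f = R f + \ell f \quad ( f \in \mul' ), \qquad
\| R' \| = \| R \| + \ell,
\]
and whose reading map $C'$ satisfies
\begin{equation}\label{eqn:refine}
\| C' \xi - 2^{-1 / 2} ( C \xi + y \otimes \xi ) \| =
\| \xi - w_\ell \xi \| \qquad \text{for all } \xi \in H.
\end{equation}
\end{lemma}
\begin{proof}
Choose orthonormal $u$, $v \in E_\ell$ with
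$w_\ell = 2^{-1 / 2} ( u + v )$. Identify $\mul''$ with
\[
\C y \oplus \bigl( ( E_\ell \ominus \C v ) \otimes \mul' \bigr)
\]
in such a way that $y$ corresponds to itself and each $f \in \mul'$
corresponds to $u \otimes f$. This is possible because the remaining
summand is infinite dimensional on both sides. Let
\[
\phi'( y ) := v, \qquad \phi'( x \otimes f ) := x \phi( f )
\qquad \text{and} \qquad R' := \ell \oplus ( \ell + I \otimes R ).
\]
This is a code, because $H$ is the orthogonal sum of $v H$ and the
closed span of $( E_\ell \ominus \C v ) H$. Moreover,
$C' v \xi = y \otimes \xi$ and $C' u \xi = C \xi$. Hence
$C' w_\ell \xi = 2^{-1 / 2} ( C \xi + y \otimes \xi )$, which gives
\eqref{eqn:refine}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha$ be a proper $E_0$ semigroup. There exist a time change $S$
for $\alpha$ and unitary operators $J_t : H \to \fock_t \otimes H$, which
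are strongly continuous in $t$ and satisfy \eqref{eqn:cocycle}, such that
\[
\alpha_{S_t}( X ) = J_t^* ( I \otimes X ) J_t
\qquad \text{for all } t > 0 \text{ and } X \in B( H ).
\]
In particular, $\alpha^S$ is cocycle conjugate to the CCR flow of
infinite index.

Furthermore, there is a sequence of such time changes along which
$e^{\I \mu S_t} \to e^{\I \mu t} I$ and
$\alpha_{S_t}( X ) \to \alpha_t( X )$ strongly, for all $t > 0$,
$\mu \in \R$ and $X \in B( H )$.
\end{theorem}
\begin{proof}
Fix closed subspaces $\mul_0 \subseteq \mul_1 \subseteq \cdots$ with union
dense in $\mul$, such that $\mul_0$ and each
$\mul_n \ominus \mul_{n - 1}$ are infinite dimensional. Fix unit vectors
$y_n \in \mul_n \ominus \mul_{n - 1}$, a dense sequence
$( \eta_j )_{j \ge 1}$ in $H$ and a dense sequence $( f_i )_{i \ge 1}$ in
$\mul$ with $f_i \in \mul_i$. Let $\delta \in ( 0, 1 )$ and, for
$n \ge 0$, let
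\[
\lambda_n := 2^n / \delta \qquad \text{and} \qquad
z_n := \sum_{j = 1}^n \lambda_{j - 1}^{1 / 2} y_j,
\qquad \text{so that} \quad \| z_n \|^2 = \lambda_n - \lambda_0.
\]

\smallskip\noindent\emph{Step 1: the codes.}
We construct codes $( \phi_n, R_n )$ on $\mul_n$ by induction. Let $C_n$
denote the reading map, and let $J^n$ and $G_n$ be the Poisson cocycle and
generator with data $( C_n, \lambda_n, z_n )$. To begin, let $\phi_0$ be a
unitary map from $\mul_0$ onto $E_\delta$ and let $R_0 := \delta I$.

Suppose the codes up to stage $n$ have been chosen. Let $\Xi_n$ be the
compact set consisting of the vectors $\eta_j$ with
$j \le n + \delta^{-1}$ and the vectors
\[
( J^m_t )^* ( \ev_t( f_i ) \otimes \eta_j ) = e^{t G_m( f_i )^*} \eta_j
\qquad \text{with } i, j, m \le n \text{ and } 0 \le t \le n.
\]
Apply Lemma~\ref{lem:refine} with $\mul'' = \mul_{n + 1}$ and
$y = y_{n + 1}$, and let $D$ be the isometry
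$\xi \mapsto 2^{-1 / 2} ( C_n \xi + y_{n + 1} \otimes \xi )$. By
Lemma~\ref{lem:poisson}(ii), the data
$( D, \lambda_{n + 1}, z_{n + 1} )$ give $J^n$ and $G_n$. By
\eqref{eqn:refine} and Lemma~\ref{lem:w}, the new reading map tends
strongly to $D$ as $\ell \to 0$. Lemma~\ref{lem:poisson}(iii) therefore
allows us to choose $\ell = \ell_{n + 1}$ so that
\begin{align}
\ell_{n + 1} & \le \delta^2 4^{-n - 1}, \label{eqn:c1} \\
\| ( J^{n + 1}_t - J^n_t ) \xi \| & \le \delta 2^{-n - 1}
&& \text{if } \xi \in \Xi_n \text{ and } t \le n + \delta^{-1},
\label{eqn:c2} \\
\| ( G_{n + 1}( f_i ) - G_n( f_i ) ) \eta_j \| & \le 2^{-n}
&& \text{if } i, j \le n. \label{eqn:c3}
\end{align}

\smallskip\noindent\emph{Step 2: the limit cocycle is unitary.}
By \eqref{eqn:c2}, the isometries $J^n_t$ converge strongly, locally
uniformly in $t$. Their limit $J$ is a strongly continuous family of
isometries which satisfies \eqref{eqn:cocycle}.

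Fix $t$, $i$ and $j$, and let $\psi := \ev_t( f_i ) \otimes \eta_j$ and
$\xi_n := ( J^n_t )^* \psi$. For $n \ge i$, the number
$\langle f_i, z_n \rangle$ is constant and $z_n + f_i \in \mul_n$. The
sequence $G_n( f_i ) \eta_j$ is bounded, by \eqref{eqn:c3}. Hence
Lemma~\ref{lem:onto} applies, and
\[
\| \psi - J^n_t \xi_n \|^2 = \| \psi \|^2 - \| \xi_n \|^2 \to 0.
\]
For large $n$, the vector $\xi_n$ belongs to $\Xi_m$ for all $m \ge n$, so
$\| J_t \xi_n - J^n_t \xi_n \| \le \delta 2^{-n}$ by \eqref{eqn:c2}. Thus
$\psi$ lies in the range of $J_t$, which is closed. By density, this range
contains $\ev_t( f ) \otimes H$ for every $f \in \mul$. By
\eqref{eqn:cocycle}, it contains $\ev( g ) \otimes H$ for every step
function $g$. Hence $J_t$ is unitary.

It follows that $\beta_t( X ) := J_t^* ( I \otimes X ) J_t$ defines an
$E_0$ semigroup. The maps $\chi \mapsto J_t^* ( \chi \otimes \cdot )$
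identify $( \fock_t )_{t > 0}$ with its product system, so $\beta$ is of
type~I and has infinite index.

\smallskip\noindent\emph{Step 3: the clock.}
Extend $R_n$ by zero to $\mul$ and let $r_j := \sum_{i \ge j} \ell_i$ for
$j \ge 1$. By Lemma~\ref{lem:refine} and \eqref{eqn:c1}, the operators
$R_n$ are uniformly bounded and converge strongly, and
\begin{equation}\label{eqn:levy}
R_n y_j = ( \ell_j + \cdots + \ell_n ) y_j \quad ( j \le n ), \qquad
r_1 \le \delta^2, \qquad \sum_{j \ge 1} \lambda_{j - 1} r_j \le \delta.
\end{equation}
Let $Z^n_t := W_t( z_n )^* \Lambda_t( R_n ) W_t( z_n )$, a positive
self-adjoint operator on $\fock_t$. If $\Theta := e^{\I \mu R_n}$ then
\begin{multline}\label{eqn:Z}
e^{\I \mu Z^n_t} \ev( g ) =
\exp\Bigl( t \langle z_n, ( \Theta - I ) z_n \rangle +
\int_0^t \langle ( \Theta^* - I ) z_n, g( s ) \rangle \, \rd s \Bigr) \\
\times \ev\bigl( \Theta g + 1_{[ 0, t )} ( \Theta - I ) z_n \bigr).
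\end{multline}
By \eqref{eqn:levy} and dominated convergence, the vectors
$( \Theta^{\pm 1} - I ) z_n$ and the numbers
$\langle z_n, ( \Theta - I ) z_n \rangle$ converge as $n \to \infty$,
locally uniformly in $\mu$. So the groups $e^{\I \mu Z^n_t}$ converge
strongly to a continuous unitary group $e^{\I \mu Z_t}$. Hence
$Z^n_t \to Z_t$ in the strong resolvent sense, and $Z_t$ is positive.
Passing to the limit in \eqref{eqn:Z} also shows that
\begin{equation}\label{eqn:Zprop}
e^{\I \mu Z_{s + t}} = e^{\I \mu Z_s} \otimes e^{\I \mu Z_t}
\quad \text{and} \quad
\langle \ev( 0 ), e^{\I \mu Z_t} \ev( 0 ) \rangle =
\exp\Bigl( t \sum_{j \ge 1} \lambda_{j - 1} ( e^{\I \mu r_j} - 1 ) \Bigr).
\end{equation}
In particular, $Z_t \ne 0$. Let $S_t := J_t^* ( Z_t \otimes I ) J_t$; its
spectral measure commutes with the range of $\beta_t$.

\smallskip\noindent\emph{Step 4: $S$ is a time change and
$\alpha^S = \beta$.}
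Let $b$, $X$ and $g$ be as in Lemma~\ref{lem:markov}(iii). The function
$F( s ) := g( s ) \alpha_{b - s}( X )$, extended by zero, is norm
continuous and has compact support. We claim that
\begin{equation}\label{eqn:discrete}
( g( Z^n_t ) \otimes I ) J^n_t \alpha_b( X ) =
\Bigl( \int Z^n_t( \rd s ) \otimes F( s ) \Bigr) J^n_t.
\end{equation}
To see this, multiply by $W_t( z_n ) \otimes I$ and consider the
$m$-particle components. Let $h_1, \ldots, h_m \in \mul_n$ be eigenvectors
of $R_n$ whose eigenvalues have sum $s$. Then
$x := \phi_n( h_1 ) \cdots \phi_n( h_m )$ lies in $E_s$, and the
coefficient of $h_1 \otimes \cdots \otimes h_m$ in $C_n^{(m)} \xi$ is
$x^* \xi$. On such tensors $\Lambda_t( R_n )$ has the value $s$, and
$x^* \alpha_b( X ) = \alpha_{b - s}( X ) x^*$ if $s \le b$. This proves
\eqref{eqn:discrete}.

The function $F$ is a uniform limit of finite sums of functions
$s \mapsto g'( s ) Y$, with $g' \in C_0( \R_+ )$ and $Y \in B( H )$, and
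$g'( Z^n_t ) \to g'( Z_t )$ strongly. We may therefore let $n \to \infty$ in
\eqref{eqn:discrete}. Multiplying by $J_t^*$ gives condition (iii) of
Lemma~\ref{lem:markov} for $S_t$ and $\beta_t$. Hence $S_t$ is a stop time
at which $\alpha$ can be stopped, and $\alpha_{S_t} = \beta_t$.

By \eqref{eqn:cocycle} and \eqref{eqn:Zprop},
$e^{\I \mu S_{s + t}} = e^{\I \mu S_s} \beta_s( e^{\I \mu S_t} )$, so
$S_{s + t} = S_s \star S_t$. As $t \to 0$, we have
$J_t \xi \to \ev( 0 ) \otimes \xi$, so \eqref{eqn:Zprop} gives
$\langle \xi, e^{\I \mu S_t} \xi \rangle \to \| \xi \|^2$ for all $\mu$.
Thus $S_t( [ 0, b ] ) \to I$ for all $b > 0$, and $S$ is a time change.

\smallskip\noindent\emph{Step 5: approximation.}
Now let $\delta \to 0$. By \eqref{eqn:c2},
$\| J_t \eta_j - J^0_t \eta_j \| \le \delta$ once $\delta^{-1}$ exceeds $j$
and $t$. If $M$ is a Poisson variable with mean $t / \delta$ then
\[
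( J^0_t )^* ( I \otimes X ) J^0_t = \mathbb{E} \, \alpha_{\delta M}( X )
\to \alpha_t( X ) \qquad \text{strongly}.
\]
The particles in $J^0_t \xi$ all lie in $\mul_0$, on which
$R_n \to ( \delta + r_1 ) I$, and $z_n$ is orthogonal to $\mul_0$.
Therefore
\[
( J^0_t )^* ( e^{\I \mu Z_t} \otimes I ) J^0_t =
\mathbb{E}\bigl[ e^{\I \mu ( \delta + r_1 ) M} \bigr] \,
\langle \ev( 0 ), e^{\I \mu Z_t} \ev( 0 ) \rangle I \to e^{\I \mu t} I,
\]
by \eqref{eqn:levy} and \eqref{eqn:Zprop}. So both limits in the
statement hold weakly. They hold strongly because the first concerns
unitary operators and the second $*$-homomorphisms.
\end{proof}

\begin{remark}
In the proof, $\mul$ is the space of excursions, the limit of the
operators $R_n$ gives their lengths, and $t$ is local time. In the
vacuum, $Z$ is the driftless subordinator with L\'evy measure
$\sum_j \lambda_{j - 1} \delta_{r_j}$. The successive refinement of codes
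parallels the construction of Poisson point processes from nested arrays
by Greenwood and Pitman \cite{GrP80}. Fock space also appears as a limit
of discrete chains in the work of Attal and Pautrat \cite{AtP06}.
Placing approximate preimages in $\Xi_n$, to force surjectivity, is the
usual device of approximate intertwining.
\end{remark}

\begin{corollary}\label{cor:qms}
Let $T$ be a quantum Markov semigroup on $B( \ini )$, that is, an
ultraweakly continuous semigroup of normal unital completely positive
maps. There is an $E_0$ semigroup $\alpha$ on $B( H )$, with
$\ini = p H$ for some projection $p$, and a time change $S$ for $\alpha$,
such that
\[
T_t( x ) = p \alpha_t( x ) p \qquad \text{and} \qquad
p \alpha_{S_t}( x ) p = J_t^* ( I \otimes x ) J_t
\qquad \text{for all } x \in B( \ini ) = p B( H ) p.
\]
Here $J_t : \ini \to \fock_t \otimes \ini$ is a strongly continuous family
of isometries satisfying \eqref{eqn:cocycle}. In particular, the
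time-changed maps form a quantum Markov semigroup.
\end{corollary}
\begin{proof}
Bhat's dilation theorem \cite{Bha96} gives $\alpha$ and $p$ such that the
first identity holds and $\alpha_t( p ) \ge p$ for all $t$. Tensoring with
a CCR flow and its vacuum projection, we may suppose that $\alpha$ is
proper. Take $S$ and $J$ from Theorem~\ref{thm:main}. Since
$\alpha_{S_t, \pi}( p ) p = p$ for every $\pi$, we have
$\alpha_{S_t}( p ) \ge p$. So $J_t$ maps $\ini$ into
$\fock_t \otimes \ini$, and we restrict it to $\ini$.
\end{proof}

\section{Stopping matrix units}

To show that type~I is preserved, we need many units for the
time-changed semigroup. They come from stopping matrices of
intertwiners.

\begin{definition}
A \emph{matrix unit} for $\alpha$ is a strongly continuous semigroup
$u = ( u_s )_{s \ge 0}$ on $H^m$, for some $m \ge 1$, whose entries
$u_s^{i j}$ lie in $E_s$. The matrices $\Phi_s$ with
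$( ( i, k ), ( j, l ) )$ entry $\langle u_s^{i j}, u_s^{k l} \rangle$ form
a continuous semigroup, the \emph{Gram semigroup}, so
$\Phi_s = I + s \Phi' + O( s^2 )$ for some matrix $\Phi'$.

For an $m \times m$ matrix $x$ with entries in an intertwiner space, let
$\| x \|_2^2 := \sum_{i, j} \| x^{i j} \|^2$; this dominates the square of
the operator norm. The matrix unit $u$ is \emph{damped} if
$\| x u_s \|_2 \le \| x \|_2$ for all $s$ and all $x$ with entries in some
$E_r$. In general,
\[
\| x u_s \|_2^2 = \sum_{i, j, l} \langle x^{i j}, x^{i l} \rangle
\sum_k \langle u_s^{j k}, u_s^{l k} \rangle \le
( 1 + O( s ) ) \| x \|_2^2,
\]
so $( e^{-\mu s} u_s )_{s \ge 0}$ is damped for all large $\mu$.
\end{definition}

\begin{lemma}\label{lem:span}
For every $E_0$ semigroup and every $t > 0$, the space $E^I_t$ is the
closed span of the entries $u^{i j}_t$ of the damped matrix units.
\end{lemma}
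\begin{proof}
Let $U^1, \ldots, U^m$ be units and let $\mu_1, \ldots, \mu_m \in \R$.
Perturb the generator of the diagonal semigroup
$( e^{-\mu_j s} U^j_s )_j$ by the matrix with $I$ in each place just above
the diagonal. This gives a matrix unit whose $( 1, m )$ entry at time $t$
is
\[
\int_{s_1 + \cdots + s_m = t} e^{-\mu_1 s_1 - \cdots - \mu_m s_m}
U^1_{s_1} \cdots U^m_{s_m} \, \rd s_1 \cdots \rd s_{m - 1}.
\]
By uniqueness of Laplace transforms, a vector in $E_t$ which is orthogonal
to all these entries is orthogonal to $E^I_t$. Damping only multiplies the
entries by a scalar, so one inclusion follows.

Conversely, let $u$ be a matrix unit, let $B$ be a scalar matrix with
trace $1$ and let $x_s := \sum_{i, j} B_{j i} u_s^{i j}$. The scalar matrix
$M_s$ with entries $\langle u_s^{i j}, x_s \rangle$ has the form
$I + s M + O( s^2 )$. Let $c := \sum_{i, j} \overline{B_{j i}} M_{i j}$, so
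that $\| x_s \|^2 = 1 + c s + O( s^2 )$.

For a partition $\pi$ of $[ 0, s ]$ with successive lengths
$\tau_1, \ldots, \tau_r$, let $x_\pi := x_{\tau_1} \cdots x_{\tau_r}$. The
matrix with entries $\langle u_s^{i j}, x_\pi \rangle$ is
$M_{\tau_1} \cdots M_{\tau_r}$. Therefore
\begin{equation}\label{eqn:trotter}
\langle x_s, x_\pi \rangle = 1 + c s + O( s^2 ) \qquad
\text{as } s \to 0, \text{ uniformly in } \pi.
\end{equation}
Apply this to each interval of a partition $\pi$ of $[ 0, t ]$. It shows
that $\langle x_\pi, x_{\pi'} \rangle \to e^{c t}$ as the mesh of $\pi$
tends to zero, uniformly over refinements $\pi'$ of $\pi$. Hence $x_\pi$
converges to some $U_t \in E_t$. We have $U_{s + t} = U_s U_t$ and
$\| U_t \|^2 = e^{c t}$, and \eqref{eqn:trotter} gives
$\| U_t - x_t \|^2 = O( t^2 )$. As $x_t \to I$ strongly when $t \to 0$, the
semigroup $U$ is a unit.

The matrices with trace $1$ span all matrices, so the distance from
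$u_t^{i j}$ to $E^I_t$ is $O( t )$. Let $P_t$ be the projection of $E_t$
onto $E^I_t$; then $P_{s + t} = P_s \otimes P_t$. Thus the inner products
$\langle P_t u_t^{i j}, P_t u_t^{k l} \rangle$ also form a matrix
semigroup, which differs from $\Phi_t$ by $O( t^2 )$. The two semigroups
are therefore equal, and $P_t u_t^{i j} = u_t^{i j}$.
\end{proof}

\begin{lemma}\label{lem:stop}
Suppose $\alpha$ can be stopped at $S$, and let $u$ be a damped matrix
unit. There is a unique matrix $u_S$ with entries in $K_S$ such that
\begin{equation}\label{eqn:stopunit}
S( [ 0, b ] ) u_b \xi =
\int_{[ 0, b ]} S( \rd s ) u_S \otimes u_{b - s} \xi
\qquad \text{for all } b > 0 \text{ and } \xi \in H^m.
\end{equation}
Furthermore, $\| u_S \|_2^2 \le m$ and
$\| S( ( b, \infty ) ) u_S \|_2 \le \| S( ( b, \infty ) ) u_b \|_2$. If
$\alpha$ can also be stopped at $T$ then $u_{S \star T} = u_S u_T$.
\end{lemma}
\begin{proof}
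For a partition $\pi$, let
$x_j := S( ( \pi_{j - 1}, \pi_j ] ) u_{\pi_j}$ and
$q_j := \| S( ( \pi_j, \infty ) ) u_{\pi_j} \|_2^2$. The entries of $x_j$
lie in $E_{\pi_j}$, and different $x_j$ have orthogonal ranges. As $u$ is
damped,
\[
\| x_j \|_2^2 + q_j =
\| S( ( \pi_{j - 1}, \infty ) ) u_{\pi_{j - 1}} u_{\pi_j - \pi_{j - 1}} \|_2^2
\le q_{j - 1}.
\]
Hence $\sum_{j > k} \| x_j \|_2^2 \le q_k$, with $q_0 = m$, and
$u_{S, \pi} := \sum_j x_j$ is well defined.

Let $\pi'$ refine $\pi$, with corresponding matrices $x'_k$. Then
$u_{S, \pi} - u_{S, \pi'} = \sum_k x'_k ( u_{\tau_k} - I )$, where each
$\tau_k$ is at most the mesh $| \pi |$. Therefore
\[
\| ( u_{S, \pi} - u_{S, \pi'} ) \xi \| \le
m^{1 / 2} \sup\{ \| u_\tau \xi - \xi \| : 0 \le \tau \le | \pi | \},
\]
and $u_{S, \pi}$ converges strongly to a limit $u_S$. The entries of
$u_{S, \pi}$ intertwine $\alpha_{S, \pi}$, so those of $u_S$ lie in $K_S$.
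The two norm bounds pass to the limit.

If $b \in \pi$ then
$S( [ 0, b ] ) u_b \xi = \sum_{\pi_j \le b} x_j u_{b - \pi_j} \xi$.
Replacing the continuous function $s \mapsto u_{b - s} \xi$ by a step
function changes this sum, and the integral in \eqref{eqn:stopunit}, by at
most $m^{1 / 2}$ times the uniform error. For a step function, the sum
converges to the integral as $\pi$ is refined. This proves
\eqref{eqn:stopunit}.

If a matrix $y$ with entries in $K_S$ also satisfies \eqref{eqn:stopunit}
then
\[
u_{S, \pi} \xi = \int S( \rd s ) y \otimes u_{\pi( s ) - s} \xi \to y \xi,
\]
so $y = u_S$. Finally, $( S \star T )( [ 0, b ] )$ acts as
$T( [ 0, b - s ] )$ on the fibre of $K_S \otimes H$ over $s \le b$. Using
\eqref{eqn:stopunit} for $S$ and then for $T$ shows that $u_S u_T$
satisfies \eqref{eqn:stopunit} for $S \star T$.
\end{proof}

\begin{proposition}\label{prp:units}
Let $( S_t )_{t > 0}$ be a family of stop times at which $\alpha$ can be
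stopped, satisfying conditions \textup{(i)} and \textup{(ii)} of
Definition~\ref{def:tc}, and let $u$ be a damped matrix unit. Then $S$ is
a time change and $t \mapsto u_{S_t}$ is a matrix unit for $\alpha^S$.
\end{proposition}
\begin{proof}
The semigroup law follows from Lemma~\ref{lem:stop}. For any $b > 0$, that
lemma also gives
\[
\| u_{S_t} \xi - \xi \| \le
\| S_t( ( b, \infty ) ) u_b \|_2 \, \| \xi \| +
m^{1 / 2} \sup_{\tau \le b} \| u_\tau \xi - \xi \| +
\| S_t( [ 0, b ] ) u_b \xi - \xi \|.
\]
Letting $t \to 0$ and then $b \to 0$ shows that $u_{S_t} \to I$ strongly.
Since $\alpha_{S_t}( X ) u_{S_t}^{1 1} = u_{S_t}^{1 1} X$, it follows that
$\alpha_{S_t}( X ) \to X$ strongly.
\end{proof}

\begin{remark}
In the language of dilations, the harder half of Lemma~\ref{lem:span} is
the known fact that quantum Markov semigroups on matrix algebras give
type~I product systems \cite{Pow99,Arv03}. The proof above uses the
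product formulae of Liebscher and Skeide \cite{LiS08}. The Riemann-sum
estimates in Lemma~\ref{lem:stop} follow those of \cite{BeS14}, and its
last identity is a counterpart of the stopped cocycle identity in
\cite{BeS16}.
\end{remark}

\section{Time changes of the CCR flow}

\begin{theorem}\label{thm:rigid}
Let $S$ be a time change for $\alpha$. If $\alpha$ has a unit then so does
$\alpha^S$. If $\alpha$ is of type~I then so is $\alpha^S$.
\end{theorem}
\begin{proof}
The first claim is Proposition~\ref{prp:units} with $m = 1$.

For the second, fix $t > 0$ and suppose that $\xi \in H$ is orthogonal to
the ranges of all products of units of $\alpha^S$ with total length $t$.
We must show that $\xi = 0$. Let $u$ be a damped matrix unit for $\alpha$.
For $\mu \ge 0$, the matrix unit $( e^{-\mu s} u_s )_{s \ge 0}$ is damped
as well, and stopping it at $S_t$ gives $e^{-\mu S_t} u_{S_t}$, by
\eqref{eqn:stopunit}.

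Proposition~\ref{prp:units}, and Lemma~\ref{lem:span} applied to
$\alpha^S$, show that $\xi$ is orthogonal to
$e^{-\mu S_t} u_{S_t}^{i j} H$ for all $\mu \ge 0$. By uniqueness of
Laplace transforms, it is orthogonal to $S_t( A ) u_{S_t}^{i j} H$ for
every Borel set $A$. It now follows from \eqref{eqn:stopunit} that
$S_t( [ 0, b ] ) \xi$ is orthogonal to $u_b^{i k} H$ for all $b > 0$.

As $\alpha$ is of type~I, Lemma~\ref{lem:span} shows that such entries
$u_b^{i k}$ are total in $E_b$. Hence $S_t( [ 0, b ] ) \xi = 0$ for all
$b$, and $\xi = 0$.
\end{proof}

\begin{theorem}\label{thm:index}
Let $S$ be a time change for a proper $E_0$ semigroup $\alpha$. Then
$\alpha^S$ is proper. If $\alpha^S$ is of type~I and has finite index then
$S$ is deterministic.
\end{theorem}
\begin{proof}
Let $\beta := \alpha^S$. If $\beta_t$ were an automorphism then $S_t$ would
be a positive scalar $b$ and $\beta_t = \alpha_b$, which is impossible. So
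$\beta$ is proper.

Now suppose that the product system of $\beta$ is $( \fock_t )_{t > 0}$,
with $\mul = \C^n$. Left multiplication by $e^{\I \mu S_t}$ is a continuous
one-parameter group of automorphisms of this product system. By
Remark~\ref{rem:arveson}(b), the automorphisms form a Lie group. Taking the
generator shows that
\[
S_t = \Lambda_t( R ) + A_t^\dagger( y ) + A_t( y ) + c t
\]
on exponential vectors. Here $R = R^* \in B( \C^n )$, $y \in \C^n$,
$c \in \R$, and $A^\dagger$ and $A$ are the creation and annihilation
processes. Taking the expectation in $\ev_t( f )$ shows that
$\langle f, R f \rangle + 2 \re \langle y, f \rangle + c \ge 0$ for all $f$.
Thus $R \ge 0$, and this quadratic function attains its minimum $d \ge 0$
at some $f_0$ with $R f_0 + y = 0$. After applying the automorphism
$W_t( f_0 )$, we may suppose that
\[
S_t = \Lambda_t( R ) + d t.
\]
It remains to prove that $R = 0$. Suppose not. Let $r > 0$ be its largest
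eigenvalue and let $V_\rho$ be the eigenspace for the eigenvalue $\rho$.
Choose $r' \in [ 0, r )$ no smaller than any other eigenvalue,and $t > 0$ such that $a := d t + r' < r$. We shall show that a jump of
size $r$ has room for an infinite type~I factor.

We use the following consequence of \eqref{eqn:markov}. If
$q \in \beta_s( B( H ) )'$ is a projection and $q \le S_s( \{ b \} )$, then
\begin{equation}\label{eqn:atom}
q \alpha_b( X ) = q \beta_s( X ) = \alpha_b( X ) q
\quad \text{for all } X \in B( H ), \qquad \text{so } q \in N_b.
\end{equation}
Let $p_s$ be the projection onto $\ev( 0 ) \otimes H$ in
$\fock_s \otimes H = H$. By \eqref{eqn:atom}, $p_s \in N_a$ for $s \le t$.
Splitting a configuration at its first particle, and using the
identifications $\fock_{t - s} \otimes H = H$, gives
\[
( I - p_t ) H = L^2( [ 0, t ); \C^n ) \otimes H.
\]
In this picture $p_s$ is multiplication by $1_{[ s, t )}$, and
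$\beta_{s'}( X )$ acts as $I \otimes \beta_{s' - s}( X )$ on the fibre over
$s < s'$. Let $Q^\rho$ be the projection onto
$L^2( [ 0, t ); V_\rho ) \otimes H$.

Divide $[ 0, t ]$ into equal parts by points $s_j$. Let $q_j^\rho$ be the
projection onto the configurations with exactly one particle before
$s_j$, this particle lying in $L^2( [ s_{j - 1}, s_j ); V_\rho )$. On the
fibre over $s \in [ s_{j - 1}, s_j )$, it acts as $Q^\rho$ followed by
$I \otimes p_{s_j - s}$. As $p_\tau \to I$ when $\tau \to 0$, it follows
that
\begin{equation}\label{eqn:first}
\sum_j q_j^\rho \to Q^\rho \qquad \text{and} \qquad
\sum_j q_j^\rho \beta_{s_j}( X ) \to Q^\rho ( I \otimes X )
\end{equation}
strongly as the mesh tends to zero.

Now $q_j^\rho \le S_{s_j}( \{ d s_j + \rho \} )$, so \eqref{eqn:atom} and
\eqref{eqn:first} show that $Q^\rho \in N_a$ for $\rho \ne r$. Therefore
\[
Q := Q^r = I - p_t - \sum_{\rho \ne r} Q^\rho \in N_a.
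\]
The projections $Q_j := Q ( p_{s_{j - 1}} - p_{s_j} )$ also lie in $N_a$;
they dominate $q_j^r$ and have sum $Q$. The operators
$\sum_j Q_j \alpha_{d s_j + r}( X )$ have norm at most $\| X \|$, and on the
range of $\sum_j q_j^r$ they agree with $\sum_j q_j^r \beta_{s_j}( X )$, by
\eqref{eqn:atom}. Hence \eqref{eqn:first} gives
\[
\sum_j Q_j \alpha_{d s_j + r}( X ) \to Q ( I \otimes X )
\qquad \text{strongly}.
\]

The algebra $\mathcal{B} := \alpha_a( N_{r - a} )$ commutes with $N_a$ and
with $\alpha_r( B( H ) )$. It therefore commutes with $Q$, with $p_s$ for
$s \le t$, and with $Q ( I \otimes X )$ for all $X \in B( H )$. Consequently
\[
Q \mathcal{B} \subseteq L^\infty( [ 0, t ); B( V_r ) ) \otimes I,
\]
which is a finite von~Neumann algebra. This is impossible, since $Q \ne 0$
and $\mathcal{B} \cong B( E_{r - a} )$ is an infinite factor. Thus $R = 0$
and $S_t = d t I$.
\end{proof}

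\begin{corollary}\label{cor:char}
\leavevmode
\begin{itemize}
\item[\textup{(i)}] Up to cocycle conjugacy, the semigroups obtained by
time changes of the CCR flow of index $n$ are exactly the CCR flows of
index $n$ and of infinite index. The index is infinite whenever the time
change is not deterministic.
\item[\textup{(ii)}] A proper $E_0$ semigroup $\alpha$ is cocycle conjugate
to $\alpha^S$ for every time change $S$ if and only if it is cocycle
conjugate to the CCR flow of infinite index.
\end{itemize}
\end{corollary}
\begin{proof}
A deterministic time change of a type~I semigroup preserves its index. By
Theorems~\ref{thm:rigid} and~\ref{thm:index}, any other time change of a
proper type~I semigroup gives a type~I semigroup of infinite index. By
Theorem~\ref{thm:main}, every proper $E_0$ semigroup has a time change
which gives a type~I semigroup of infinite index. Both claims now follow
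from Remark~\ref{rem:arveson}(a).
\end{proof}

\end{document}
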